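\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\tP}{\tilde{\mathbb{P}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CY}{\mathcal{Y}}

\title{On the Exact Reliability Function of\\ Multiple-Access Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best error exponent of variable-length codes over a two-user discrete memoryless multiple-access channel (MAC) with noiseless feedback and positive transition probabilities. We improve the known upper and lower bounds. The new bounds meet, and give single-letter formulas, in two situations: for every channel when one of the rates is zero, and at all rate pairs when the channel law is a product of two factors, each involving one input. The converse compares the transmitted messages with competitors drawn from the prior and from a posterior distribution. The coding scheme lets a user reject a wrong decision with a signal that depends on when the error occurred. We also show that the general problem contains the rate--distance problem for binary codes: for an explicit family of MACs, the normalized reliability converges to a point on the optimal rate--distance curve. On this family the known three-phase scheme is suboptimal by an unbounded factor.
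\end{abstract}

\section{Introduction}

With feedback, a receiver can postpone its decision until the evidence is strong enough. For a point-to-point channel of capacity $C$, Burnashev \cite{Bur} showed that the best resulting error exponent at rate $R$ is
\[
E(R)=D\Big(1-\frac RC\Big),
\]
where $D$ is the largest divergence between two rows of the channel. Yamamoto and Itoh \cite{YI} attained it by sending the data and then confirming or rejecting the receiver's tentative decision. A short converse was given by Berlin \emph{et al.} \cite{BNRT}.

Two new effects arise over a MAC. Feedback can enlarge the capacity region \cite{GW,CL}, for which Kramer \cite{Kra} gave a multi-letter expression. Also, each user can check only its own message, so one confirmation signal must guard against three kinds of error.

Heidari, Anastasopoulos and Pradhan \cite{HAP18} gave upper and lower bounds of Burnashev's form. In \cite{HAP23} they derived an upper bound in terms of variable-length directed information, and a better lower bound from a three-phase scheme. To our knowledge these are the best available bounds. They agree for parallel channels and for certain additive channels, but in general they differ even at zero rate.

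\subsection{Summary of the Contributions}

\paragraph{Upper bound.} We prove a single-letter converse in which the three kinds of error constrain one common input distribution (Theorem~\ref{thm:up}). Earlier converses treat them separately.

\paragraph{Lower bound.} We give a scheme that contains the three-phase bound of \cite{HAP23} and can be strictly better (Theorem~\ref{thm:low}).

\paragraph{Exact results.} We determine $E(R,0)$ and $E(0,R)$ for every MAC with positive transition probabilities, and the whole function $E(R_1,R_2)$ for every such MAC whose law factorizes (Theorem~\ref{thm:exact}). For the binary additive MAC we obtain closed forms on both axes and near the entire sum-rate boundary.

\paragraph{The general case.} We do not obtain a formula for all channels at all rates. Instead we prove that any such formula would determine the optimal asymptotic rate of binary codes at every relative distance (Theorem~\ref{thm:hard}). That problem remains open; see \cite{MRRW} for the classical upper bound and \cite{AG,Barg} for recent progress.

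\subsection{Organization of the paper}
Section~\ref{sec:def} sets up the problem and Section~\ref{sec:main} states the results. Section~\ref{sec:shape} compares them with earlier bounds and works out an example. The converses are proved in Section~\ref{sec:conv} and the lower bound in Section~\ref{sec:ach}. The remaining proofs are in the appendices.

\section{Definitions and Problem Formulation}\label{sec:def}

\subsection{Problem formulation}
Logarithms are to base 2. A MAC is a transition law $Q(y|x_1,x_2)$ on finite alphabets. We assume throughout that $Q>0$, as does the converse proof of \cite{HAP23}, and we put $\Gamma=1/\min Q$.

The messages $W=(W_1,W_2)$ are independent and uniform on sets of sizes $M_1,M_2$. At each time $t\ge1$, user $i$ sends a function $X_{it}$ of $(W_i,Y^{t-1})$. A variable-length code also has a bounded stopping time $T$ of the output process and a decision $\hat W(Y^T)$. Its error probability is $P_e=\PP(\hat W\ne W)$. We write $P_w(y^t)$ for the probability of $y^t$ given $W=w$.

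\begin{definition}
A triple $(E,R_1,R_2)$ is achievable if there is a sequence of codes with $n=\EE T\to\infty$, $M_1,M_2\to\infty$,
\[
\log M_i\ge nR_i-o(n),\qquad -\log P_e\ge nE-o(n).
\]
The reliability function $E(R_1,R_2)$ is the supremum of such $E$.
\end{definition}

The achievable triples form a closed set. In \cite{HAP23}, $T$ is also required to be polynomially bounded. Our codes meet this requirement and our converses do not use it.

Let $\CC$ be the feedback capacity region for fixed-length codes. Let $C_1,C_2,C_3$ be the maxima over $\CC$ of $R_1$, $R_2$ and $R_3=R_1+R_2$. For $R=(R_1,R_2)$ put $\rho(R)=\inf\{\gamma>0:R\in\gamma\CC\}$. Let $D_{ub}$ be the largest divergence between two rows of $Q$.

\subsection{Designs}
Our bounds are optimizations over the following objects.

\begin{definition}
A \emph{design} is a finite-valued random vector $(U,X_1,X_2,A,B,Z)$, with $A,B$ in the alphabet of user 1 and $Z$ in that of user 2. The variables $X_2,A,Z$ are functions of $U$, and each value $u$ of $U$ is of one of two kinds:
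\begin{itemize}
\item a \emph{data state}, in which $X_1$ has an arbitrary law and $B=X_1$;
\item a \emph{confirmation state}, in which $X_1$ and $B$ are determined by $u$.
\end{itemize}
With $Y$ the channel output for $(X_1,X_2)$, put
\[
I=I(X_1;Y|U),\qquad \Delta(V_1,V_2)=\EE\, D\big(Q(\cdot|X_1,X_2)\,\|\,Q(\cdot|V_1,V_2)\big),
\]
\begin{align*}
\Phi(R_1,R_2)=\min\big\{&\Delta(B,X_2),\ \ \Delta(A,X_2)-R_1,\ \ \Delta(X_1,Z)-R_2,\\
&\Delta(B,Z)-R_2,\ \ \Delta(A,Z)-R_1-R_2\big\}.
\end{align*}
\end{definition}

Informally, $Z$ is the rejection signal of user 2. User 1 rejects with $A$ after an early decoding error and with $B$ after a late one.

The six-tuple formed by $I$ and the five values of $\Delta$ is an average of the six-tuples of one-state designs, and these form a compact set. Hence the set of all six-tuples is compact and convex, and seven states suffice by Carath\'eodory's theorem.

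\section{Main Results}\label{sec:main}

\subsection{Upper bound on the error exponent}
Define
\[
F_1(R_1,R_2)=\max\{\Phi(R_1,R_2):\text{ designs with }I\ge R_1\},
\]
with the value $0$ if the maximum is negative or no design qualifies. Define $F_2$ by exchanging the roles of the users.

\begin{theorem}\label{thm:up}
For all rate pairs $R$,
\[
E(R)\le\min\big\{F_1(R),\ F_2(R),\ D_{ub}(1-\rho(R))^+\big\}.
\]
\end{theorem}

The first two terms are new. The third is stated in \cite[Corollary 1]{HAP18}, and we prove it in Appendix~\ref{app:third} for completeness.

\subsection{Lower bound on the error exponent}
Let $L_1(R)$ be the maximum of $(1-\gamma)F_1(r,0)$ over $\gamma\in[0,1]$, $r\ge0$ and $c\in\CC$ such that
\begin{equation}\label{eq:L}
R_1\le\gamma c_1+(1-\gamma)r,\qquad R_2\le\gamma c_2,
\end{equation}
or $0$ if there is no such choice. Define $L_2$ symmetrically and put $L=\max\{L_1,L_2\}$. By compactness, $F_i$ and $L$ are upper semicontinuous.

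\begin{theorem}\label{thm:low}
For all rate pairs $R$, $E(R)\ge L(R)$.
\end{theorem}

\subsection{Exact characterizations}
We say that $Q$ \emph{factorizes} if $Q(y|x_1,x_2)=q_1(y,x_1)q_2(y,x_2)$ for some positive functions $q_1,q_2$. Parallel channels factorize. So does every channel of the form $Q'(y'|x_1)Q''(y''|x_2,y')$, in which user 1 influences the channel seen by user 2.

Let $\CC_0\subseteq\CC$ be the convex hull of the rectangles $[0,I(X_1;Y)]\times[0,I(X_2;Y)]$, taken over independent inputs.

\begin{theorem}\label{thm:exact}
\textup{(a)} For every $Q$ and $0\le R\le C_1$,
\[
E(R,0)=\max_{I\ge R}\ \min\big\{\Delta(X_1,Z),\ \Delta(B,X_2),\ \Delta(B,Z),\ \Delta(A,X_2)-R,\ \Delta(A,Z)-R\big\},
\]
and symmetrically for $E(0,R)$. In particular, $E(0,0)$ equals
\[
D_{lb}=\max_{P_{X_1X_2BZ}}\min\{\Delta(X_1,Z),\Delta(B,X_2),\Delta(B,Z)\},
\]
where the maximum is over all joint laws.

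\textup{(b)} If $Q$ factorizes, then $E(R)=L(R)$ for all $R$, and $\CC$ may be replaced by $\CC_0$ in the definition of $L$.
\end{theorem}

Part (a) follows from Theorem~\ref{thm:up} and from Theorem~\ref{thm:low} with $\gamma=0$. At $R=0$ one may take confirmation states only and $A=B$. Part (b) is proved in Section~\ref{sec:fact}. A user of rate zero is not silent: its message set grows, and its errors count in $P_e$.

\subsection{The general case and the distance of binary codes}
Let $\mathsf A(N,d)$ be the largest size of a binary code of length $N$ and minimum distance at least $d$, and let
\[
\alpha(\delta)=\limsup_{N\to\infty}N^{-1}\log\mathsf A(N,\delta N).
\]
This function is continuous \cite{Aal}, non-increasing, positive on $[0,1/2)$ and zero at $1/2$. For $\kappa>0$ let $\delta_\kappa$ be the unique solution of $\delta=\kappa\alpha(\delta)$. The points $(\delta_\kappa,\delta_\kappa/\kappa)$ trace the graph of $\alpha$ over $(0,1/2)$.

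For a large integer $m$, define a MAC $Q_{m,\kappa}$ as follows. The input of user $i$ is
\[
x_i=(d_i,h_i,f_i)\in\mathbb F_2^{m^2}\times\{0,1\}^m\times\{0,1\}.
\]
The \emph{penalty} of an input pair is $p(x_1,x_2)=d_H(h_1,h_2)+g(f_1,f_2)$, where $d_H$ is Hamming distance and
\[
g(0,0)=0,\qquad g(1,0)=m,\qquad g(0,1)=\kappa m^2,\qquad g(1,1)=m^3.
\]
Put $\eta=m^{-2}$. With probability $1-(1-\eta)2^{-m^2p(x_1,x_2)}$ the output is an erasure $*$. Otherwise it is $d_1+d_2$ with probability $1-\eta$, and a uniform element of $\mathbb F_2^{m^2}$ with probability $\eta$.

\begin{theorem}\label{thm:hard}
Fix $\kappa>0$. For the channels $Q_{m,\kappa}$ and the rates $R^{(m)}=(m,\ m^2-m-5)$,
\[
\lim_{m\to\infty}\frac{E(R^{(m)})}{m^3}=\delta_\kappa,\qquad\text{whereas}\qquad L(R^{(m)})=O(m^2).
\]
\end{theorem}

The proof is in Appendix~\ref{app:hard}. In these channels user 2 can learn part of $W_1$ before the receiver does. The users can then compare their two versions of it while other data is being sent, and the strength of that comparison is the minimum distance of a code. Factorization rules this out, because the messages remain independent given the outputs.

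\section{On the Shape and Tightness of the Bounds}\label{sec:shape}

\subsection{Comparison with earlier bounds}\label{sec:comp}
For $i=1,2$, let $D_i$ be the largest divergence between two rows of $Q$ that differ only in $x_i$, and put $D_3=D_{ub}$. If $I\ge R_1$, the data states have probability at least $R_1/C_1$, and they contribute nothing to $\Delta(B,X_2)$. So $F_1(R)\le D_1(1-R_1/C_1)^+$. Since also $\rho(R)\ge R_3/C_3$, Theorem~\ref{thm:up} implies
\begin{equation}\label{eq:old}
E(R)\le\min_{j=1,2,3}D_j(1-R_j/C_j)^+,
\end{equation}
which is \cite[Theorem 2]{HAP18}.

For $R\in\CC$, the bound of \cite[Theorem 3]{HAP23} is no smaller than \eqref{eq:old}. Indeed, its stopping times may be chosen with $T_1\ll T_2\ll T_3\ll T$, and the inputs may be optimized separately on the four stretches. In the limit, its $j$th information term is then $C_j$ and its $j$th divergence term is at least $D_j$.

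Now consider the three-phase scheme of \cite[Theorem 4]{HAP23}. In its middle phase one user, say user 1, sends data with an input law $P$ at rate $I_P=I(X_1;Y|X_2=x_2)$. The other sends $x_2$ to accept and $z$ to reject. For the two kinds of error that involve $W_2$, this phase is credited with $\bar D=D(\bar Q_{x_2}\|\bar Q_z)$, where $\bar Q_v=\sum_{x}P(x)Q(\cdot|x,v)$.

Represent this phase by data states with $X_1\sim P$, $X_2=x_2$, $Z=z$, and an independent $A\sim P$ included in $U$. By convexity of divergence, these states have
\[
\Delta(X_1,Z)=\Delta(B,Z)\ge\bar D,\qquad \Delta(A,Z)\ge I_P+\bar D,\qquad \Delta(A,X_2)\ge I_P .
\]
Represent the last phase by confirmation states with $A=B$, and the first by $(\gamma,c)$ in \eqref{eq:L}. It follows that $L$ is at least the three-phase bound. By Theorem~\ref{thm:hard}, that bound can therefore be smaller than $E$ by an unbounded factor.

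\subsection{The binary additive channel}
\begin{example}
Let $Y=X_1\oplus X_2\oplus N$, where $\PP(N=1)=p\in(0,1/2)$. Put $C=1-h_b(p)$, with $h_b$ the binary entropy, and $D=(1-2p)\log\frac{1-p}p$. Convexity gives $C\le D/2$. We claim that, for $R_1\ge R_2$ and $R_3\le C$,
\begin{equation}\label{eq:ex}
\min\Big\{\tfrac23\big(D(1-\tfrac{R_2}C)-R_1\big),\,D(1-\tfrac{R_3}C)\Big\}\le E(R)\le\min\Big\{\tfrac23(D-R_3),\,D(1-\tfrac{R_3}C)\Big\}.
\end{equation}

At most two of the pairs $(X_1,Z)$, $(A,X_2)$, $(A,Z)$ have a parity different from that of $(X_1,X_2)$. Adding the three corresponding terms of $\Phi$ gives $3\Phi\le2D-2R_3$. With Theorem~\ref{thm:up}, this proves the upper bound.

For the lower bound, fix $r\le C$ and put
\[
\theta=r/C,\qquad e=\min\{\tfrac23(1-r/D),\,1-\theta\},\qquad a=(e-\theta)^+,\qquad b=(e+\theta+a-1)^+\le a .
\]
Use data states of total probability $\theta$, with $X_1$ uniform and $Z\ne X_2$. Use confirmation states of probability $1-\theta-a$ with $Z=X_2$ and $A=B\ne X_1$. On the remaining probability $a$, use confirmation states with $Z\ne X_2$, taking $A\ne X_1$ on half of it and $B\ne X_1$ on a part of probability $b$. In units of $D$,
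\begin{gather*}
\Delta(X_1,Z)=\theta+a,\qquad \Delta(B,X_2)=1-\theta-a+b,\qquad \Delta(B,Z)=1-b,\\
\Delta(A,X_2)=\Delta(A,Z)=1-\tfrac12(\theta+a).
\end{gather*}
Using $e\le2/3$ and $C\le D/2$, we get $\Phi(r,0)\ge eD$. Now apply Theorem~\ref{thm:low} with $\gamma=R_2/C$, $c=(0,C)$ and $r=R_1/(1-\gamma)$.

In particular,
\[
E(R,0)=\min\Big\{\tfrac23(D-R),\ D\Big(1-\frac RC\Big)\Big\},\qquad 0\le R\le C.
\]
So the reliability need not be linear along a ray. At the origin it is $2D/3$, while the earlier upper bounds equal $D$.

The two sides of \eqref{eq:ex} also agree, with value $D(1-R_3/C)$, whenever $(3-2C/D)R_1+R_2\ge C$. This region and its mirror image cover a neighborhood of the sum-rate boundary within $\CC$. There, for $R_3<C$, the three-phase bound is strictly smaller. To reach $D(1-R_3/C)$ it would have to send all data at capacity. Its middle phase would then be empty or have $\bar D=0$, leaving at most $\frac23D(1-R_3/C)$.
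\end{example}

\section{Analysis and Proof Techniques}\label{sec:conv}

We first pass to a fixed time horizon. We then condition on the time at which the posterior probability of the true message crosses a threshold. Such a threshold is used in \cite{BNRT}, and converses by conditioning are developed in \cite{GE,TW}.

\subsection{Reduction to a fixed horizon}
Run the encoders for $N$ steps, ignoring $T$. Call an event $\CG$, determined by $(W,Y^N)$, \emph{$\xi$-reliable} if
\[
\sum_{w\ne W}P_w(Y^N)\le2^{-\xi}P_W(Y^N)\qquad\text{on }\CG.
\]
If $\xi>0$, each $y^N$ occurs in $\CG$ with at most one message pair. Hence $\PP(\CG)\le|\CY|^N/(M_1M_2)$.

\begin{lemma}\label{lem:hor}
Consider codes achieving $(E,R_1,R_2)$ with $E>0$. Fix $\varepsilon\in(0,1]$ and put $N=\lceil(1+\varepsilon)n\rceil$. For large $n$ there is a $\log\frac1{nP_e}$-reliable event of probability at least $\varepsilon/3$. In particular, $\log M_1M_2=O(n)$.
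\end{lemma}

\begin{proof}
By Markov's inequality, $\mathcal D=\{T\le N,\ \hat W=W\}$ has probability at least $\varepsilon/2-P_e$. Also,
\[
\EE\Big[\mathbf 1_{\mathcal D}\sum_{w\ne W}\frac{P_w(Y^N)}{P_W(Y^N)}\Big]=\frac1{M_1M_2}\sum_{y^N:\,T\le N}\ \sum_{w\ne\hat W}P_w(y^N)\le P_e.
\]
So the part of $\mathcal D$ on which the sum exceeds $nP_e$ has probability at most $1/n$. Remove it.
\end{proof}

\subsection{Early and late competitors}
\begin{lemma}\label{lem:main}
Fix $k,e>0$ and $r_1,r_2\ge0$. Consider encoders of lengths $N\to\infty$, with $M_i\to\infty$ and $\log M_i\ge Nr_i-o(N)$. Suppose each has a $\xi$-reliable event $\CG_0$ of probability at least $N^{-k}$, where $\xi\ge Ne-o(N)$. Then some design has $I\ge r_1$ and $\Phi(r_1,r_2)\ge e$.
\end{lemma}

\begin{proof}
We assume $r_1>0$ until the last paragraph.

\emph{Step 1: conditioning.} Let $\pi_t$ be the posterior probability of the true $W_1$ given $(W_2,Y^t)$. Let $\sigma$ be the first time at which $\pi_t\ge N^{-k-2}$. For large $N$ we have $\pi_0<N^{-k-2}$, and $\pi_N\ge1/2$ on $\CG_0$. So $1\le\sigma\le N$ on $\CG_0$. Choose $s$ such that $\CG=\CG_0\cap\{\sigma=s\}$ has probability at least $N^{-k-1}$. Since $\pi_t\le\Gamma\pi_{t-1}$,
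\begin{equation}\label{eq:win}
N^{-k-2}\le\pi_s\le\Gamma N^{-k-2}\qquad\text{on }\CG.
\end{equation}
Put $\tP=\PP(\cdot|\CG)$, and mark quantities computed under $\tP$ with a tilde. Let $\tilde Q_t$ be the law of $Y_t$ given $(W,Y^{t-1})$ under $\tP$, and let $Q_t=Q(\cdot|X_{1t},X_{2t})$. The chain rule gives
\begin{equation}\label{eq:kl}
D(\tP_W\|\PP_W)+\sum_{t=1}^N\tE D(\tilde Q_t\|Q_t)=\log\frac1{\PP(\CG)}=O(\log N).
\end{equation}
By the Pinsker and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:tv}
\sum_{t=1}^N\tE\|\tilde Q_t-Q_t\|_1=o(N).
\end{equation}

\emph{Step 2: competitors.} Work under $\tP$. Let $V_A$ and $V_Z$ be uniform messages of users 1 and 2, independent of each other and of everything else. Draw $V_B$ from $\tP(W_1=\cdot\,|W_2,Y^s)$ using fresh randomness. By \eqref{eq:win},
\[
\tP(w_1|w_2,y^s)\le\frac{\Gamma N^{-k-2}}{\PP(\CG|w_2,y^s)} .
\]
Averaging over $\tP(w_2,y^s)=\PP(w_2,y^s)\PP(\CG|w_2,y^s)/\PP(\CG)$ gives
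\[
\tP(V_B=W_1)\le\Gamma N^{-k-2}/\PP(\CG)\le\Gamma/N .
\]

Put $\ell(w)=\log[P_W(Y^N)/P_w(Y^N)]$, so that $\ell(W)=0$. On $\CG$, Jensen's inequality shows that the average of $\ell$ over any set $S$ not containing $W$ is at least $\xi+\log|S|$. As $M_i\to\infty$ and $\tP(V_B=W_1)\to0$, we obtain, up to terms $o(N)$,
\begin{equation}\label{eq:five}
\begin{gathered}
\tE\ell(V_B,W_2)\ge Ne,\qquad \tE\ell(V_A,W_2)\ge N(e+r_1),\qquad \tE\ell(W_1,V_Z)\ge N(e+r_2),\\
\tE\ell(V_B,V_Z)\ge N(e+r_2),\qquad \tE\ell(V_A,V_Z)\ge N(e+r_1+r_2).
\end{gathered}
\end{equation}

\emph{Step 3: the design.} Let $A_t$ and $Z_t$ be the inputs that the messages $V_A$ and $V_Z$ would produce from $Y^{t-1}$. For $t>s$ let $B_t$ be the input that $V_B$ would produce, and for $t\le s$ put $B_t=X_{1t}$.

The vectors $(V_B,W_2,V_Z,Y^s)$ and $(W_1,W_2,V_Z,Y^s)$ have the same law. So replacing $V_B$ by $W_1$ in the first $s$ factors of a likelihood does not change the expectations in \eqref{eq:five}. Each of them therefore equals
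\[
\sum_{t=1}^N\tE\log\frac{Q_t(Y_t)}{Q(Y_t|X'_t)},
\]
where $X'_t$ is, respectively, $(B_t,X_{2t})$, $(A_t,X_{2t})$, $(X_{1t},Z_t)$, $(B_t,Z_t)$ or $(A_t,Z_t)$. In each case $X'_t$ and $Y_t$ are independent given $(W,Y^{t-1})$. The logarithm is bounded by $\log\Gamma$ in absolute value. By \eqref{eq:tv}, the sum is $\sum_t\tE D(Q_t\|Q(\cdot|X'_t))+o(N)$.

Choose $t$ uniformly from $\{1,\dots,N\}$ and take the variables $(X_{1t},X_{2t},A_t,B_t,Z_t)$. For $t\le s$ let $U=(t,W_2,Y^{t-1},V_A,V_Z)$, which is a data state. For $t>s$ let $U=(t,W,Y^{t-1},V_A,V_B,V_Z)$, which is a confirmation state. This is a design, and \eqref{eq:five} gives $\Phi(r_1,r_2)\ge e-o(1)$.

\emph{Step 4: the rate.} By \eqref{eq:kl}, $\tilde H(W_1|W_2)\ge\log M_1-O(\log N)$. By \eqref{eq:win}, at most $N^{k+2}$ values of $W_1$ are possible under $\tP$ given $(W_2,Y^s)$. Hence $\tilde I(W_1;Y^s|W_2)\ge Nr_1-o(N)$.

Put $\bar Q_t=\tE[Q_t|W_2,Y^{t-1}]$. A mutual information is at most the average divergence to any fixed output law. Therefore
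\[
\tilde I(W_1;Y^s|W_2)\le\sum_{t\le s}\tE D(\tilde Q_t\|\bar Q_t)
=\sum_{t\le s}\tE D(\tilde Q_t\|Q_t)+\sum_{t\le s}\tE\log\frac{Q_t(Y_t)}{\bar Q_t(Y_t)} .
\]
By \eqref{eq:kl} and \eqref{eq:tv}, the right side is $\sum_{t\le s}\tE D(Q_t\|\bar Q_t)+o(N)=NI+o(N)$. Thus $I\ge r_1-o(1)$, and compactness gives the required design.

If $r_1=0$, take $s=0$, $\CG=\CG_0$ and $V_B=V_A$. Then \eqref{eq:kl}, \eqref{eq:tv}, \eqref{eq:five} and Step 3 hold as before, and Step 4 is not needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Let $(E,R_1,R_2)$ be achievable with $E>0$. Lemmas~\ref{lem:hor} and~\ref{lem:main} give $E/(1+\varepsilon)\le F_1(R/(1+\varepsilon))$. Let $\varepsilon\to0$. The bound $F_2$ is symmetric, and the third bound is proved in Appendix~\ref{app:third}.
\end{proof}

\subsection{Channels that factorize}\label{sec:fact}
If $Q$ factorizes, then $P_w(y^t)=a_1(w_1)a_2(w_2)$, where $a_i(w_i)=\prod_{j\le t}q_i(y_j,x_{ij})$. So the posterior law of $W$ given $Y^t$ is a product $\pi^1_t\times\pi^2_t$. We need a strong converse for the time before either message is nearly known. It follows Arimoto's method \cite{Ari}, which was extended to point-to-point feedback in \cite{PV}.

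\begin{lemma}\label{lem:ari}
Let $Q$ factorize. Fix $\mu\in[0,\infty)^2$ and put $h(\mu)=\max_{c\in\CC_0}\mu\cdot c$. For small $\lambda>0$, all encoders, all $s$ and all $K_1,K_2>0$,
\[
\PP\big(M_i\pi^i_s(W_i)\ge K_i,\ i=1,2\big)\le K_1^{-\lambda\mu_1}K_2^{-\lambda\mu_2}\,2^{s(\lambda h(\mu)+O(\lambda^2))},
\]
where the implied constant depends only on $Q$ and $\mu$.
\end{lemma}

\begin{proof}
Put $1/p_i=1-\lambda\mu_i$, and take norms of $a_i$ under the uniform law on messages. For fixed $y^s$ we have $M_i\pi_s^i=a_i/\|a_i\|_1$. This is at least $K_i$ on at most a fraction $1/K_i$ of the messages. By H\"older's inequality, the probability in the lemma is at most
\[
K_1^{-\lambda\mu_1}K_2^{-\lambda\mu_2}\sum_{y^s}\|a_1\|_{p_1}\|a_2\|_{p_2}.
\]
Appending a symbol $y$ to an output sequence multiplies $\|a_i\|_{p_i}$ by $\|q_i(y,\cdot)\|_{L^{p_i}(P_i)}$. Here $P_i$ is the law of the next input of user $i$ when its messages are weighted in proportion to $a_i^{p_i}$. By induction, the sum is at most $G(\lambda)^s$, where
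\[
G(\lambda)=\max_{P_1,P_2}\sum_y\|q_1(y,\cdot)\|_{L^{p_1}(P_1)}\|q_2(y,\cdot)\|_{L^{p_2}(P_2)} .
\]
For fixed $P_1,P_2$, this last sum equals $1$ at $\lambda=0$. Its derivative there is $(\ln2)[\mu_1I(X_1;Y)+\mu_2I(X_2;Y)]$, computed under $P_1\times P_2$. Since $q_i>0$, its second derivative near $0$ is bounded uniformly in $P_1,P_2$. Hence $\log G(\lambda)\le\lambda h(\mu)+O(\lambda^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b)]
By Theorem~\ref{thm:low}, it suffices to prove $E\le L$ with $\CC_0$ in place of $\CC$. If a rate is zero, this follows from Theorem~\ref{thm:up} with the choice $\gamma=0$. So consider codes achieving $(E,R_1,R_2)$ with all three entries positive. Take $\varepsilon$, $N$ and the event $\CG_0$ from Lemma~\ref{lem:hor}. We pass to subsequences as needed.

Let $\sigma$ be the first time at which $\max_i\pi_t^i(W_i)\ge N^{-6}$, and put $k_i=\lceil-\log\pi^i_\sigma(W_i)\rceil$. On $\CG_0$ we have $1\le\sigma\le N$, $2^{k_i}\ge N^6/\Gamma$ and $k_i=O(N)$. The triple $(\sigma,k_1,k_2)$ thus takes $O(N^3)$ values. Fix a value $(s,k_1,k_2)$ for which the corresponding part $\CG$ of $\CG_0$ has probability at least $N^{-4}$. By symmetry we may assume $k_2\le6\log N+1$.

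\emph{After time $s$.} Choose $y^s$ with $\PP(\CG|y^s)\ge N^{-4}$, and put
\[
S_i=\{w_i:2^{-k_i}\le\pi_s^i(w_i)<2^{1-k_i}\}.
\]
Then $\pi^i_s(S_i)\ge N^{-4}$, so $|S_i|\ge2^{k_i-1}N^{-4}\to\infty$. On $S_1\times S_2$ the posterior, and hence $P_w(y^s)$, varies by a factor of at most $4$.

Continue the encoders from $y^s$ for $N-s$ steps, with messages uniform on $S_1\times S_2$. For these encoders, $\CG$ has probability at least $N^{-4}/4$ and is $(nE-o(n))$-reliable. One step changes a likelihood ratio by a factor of at most $\Gamma$, so $(N-s)\log\Gamma\ge nE-o(n)$. We may therefore assume that $s/N\to\gamma<1$ and $k_1/(N-s)\to r$. Lemma~\ref{lem:main}, with $r_1=r$ and $r_2=0$, gives
\begin{equation}\label{eq:after}
\frac E{1+\varepsilon}\le(1-\gamma)F_1(r,0).
\end{equation}

\emph{Up to time $s$.} Put
\[
v=\Big(\frac{R_1}{1+\varepsilon}-(1-\gamma)r,\ \frac{R_2}{1+\varepsilon}\Big),\qquad K_i=M_i2^{-k_i}.
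\]
Then $\log K_i\ge Nv_i-o(N)$, and $M_i\pi_s^i(W_i)\ge K_i$ on $\CG$. Apply Lemma~\ref{lem:ari}, and let first $N\to\infty$ and then $\lambda\to0$. We get $\mu\cdot v\le\gamma h(\mu)$ for all $\mu\ge0$. The set $\CC_0$ is compact, convex, and closed under decreasing a coordinate within the quadrant. Hence $(v_1^+,v_2)\in\gamma\CC_0$.

So \eqref{eq:L} holds for the rates $R/(1+\varepsilon)$, with some $c\in\CC_0$. Combine this with \eqref{eq:after} and let $\varepsilon\to0$.
\end{proof}

\section{Achievability Schemes}\label{sec:ach}

\subsection{Retransmission}
The following is the reduction of \cite{YI}, arranged for average error probability.

\begin{lemma}\label{lem:rep}
Consider feedback codes of fixed lengths $n\to\infty$ whose decoders may reject, with $M_i\to\infty$ and $\log M_i\ge nR_i-o(n)$. Suppose the rejection probability $q$ tends to $0$, and the probability $u$ of accepting a wrong pair is at most $2^{-nE+o(n)}$. Then $(E,R_1,R_2)$ is achievable with $T\le n^2$.
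\end{lemma}

\begin{proof}
Repeat the code until it accepts, for at most $n$ rounds. In each round, shift both messages cyclically by fresh uniform amounts known to all parties. The outcomes of the rounds are then independent, so $\EE(T-n)\le nq/(1-q)$ and $P_e\le u/(1-q)+q^n$. By Markov's inequality, some fixed choice of shifts meets both bounds within a factor $3$. Finally, $q^n$ decays faster than any exponential.
\end{proof}

\subsection{Rejection that depends on the time of the error}
User 1 will send its data in many short blocks and start rejecting as soon as one is decoded wrongly. This device is due to Kudryashov \cite{Kud}, and was used for unequal error protection in \cite{NGZC}. Here it lets the receiver test the signal of user 2 against known inputs of user 1. We also let the mixture of rejection signals depend on the block in which the error occurred.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
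By symmetry it suffices to treat $L_1>0$. Fix $(\gamma,c,r)$ and a design attaining $L_1$. Since $\Phi(r,0)>0$, both users affect the output, so $\CC$ has nonempty interior. Achievable triples form a closed set. After a small perturbation we may therefore assume that $0<\gamma<1$, that $c$ is interior to $\CC$, and that $r<I$ or $r=0$. Fix an integer $J$ and $\delta>0$, and put $n'=(1-\gamma)n$. We ignore rounding of lengths.

\paragraph{Stage 1.} For $\gamma n$ uses, a feedback code of rates $c$ with vanishing error probability carries all of $W_2$ and a first part of $W_1$. Both users learn the receiver's decisions through the feedback.

\paragraph{Stage 2.} The remaining $n'$ uses form $J$ data blocks followed by $J$ confirmation blocks. Each data block has $n'P(u)/J$ positions labeled $u$ for every data state $u$. Each confirmation block is labeled in the same way by the confirmation states.

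User 2 sends $X_2(u)$ throughout if $W_2$ was decoded correctly, and $Z(u)$ throughout otherwise.

The rest of $W_1$ consists of $J$ pieces of $n'r/J$ bits. Piece $i$ is sent in data block $i$, with a codebook generated from $P(x_1|u)$. The receiver decodes it at the end of that block, assuming that user 2 sends $X_2(u)$.

Let $j$ be the index of the first wrongly decoded piece, with $j=0$ if the first part of $W_1$ was decoded wrongly in Stage 1. If there is no such error, user 1 sends all its codewords and then sends $X_1(u)$ in the confirmation blocks. Otherwise it sends
\begin{itemize}
\item its codewords in data blocks $1,\dots,j$, and $A(u)$ in the later data blocks;
\item $B(u)$ in confirmation blocks $1,\dots,j$, and $A(u)$ in the later confirmation blocks.
\end{itemize}

\paragraph{Decoding.} The \emph{nominal} inputs are those that would have been sent if all decisions were correct. The receiver accepts if, in every block, the number of positions with label $u$, nominal input $x_1$ and output $y$ is within $\delta n'/J$ of
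\[
(n'/J)\,P(u,x_1)\,Q(y|x_1,X_2(u))
\]
for all $x_1,y$ and all labels $u$ of that block. By the standard random coding argument, there are codebooks for which all decisions are correct and accepted with probability tending to one.

\paragraph{Error analysis.} Condition on the messages and on the outputs of Stage 1. Let $V\in\{X_2,Z\}$ be the signal of user 2. For a Stage 2 output sequence $\mathbf y$, let $P(\mathbf y)$ be its true probability. Let $\hat w(\mathbf y)$ be the list of decoded pieces, and let $P^\circ_{\hat w}$ be the output law under the nominal inputs for $\hat w$.

Suppose $\mathbf y$ is accepted and the first error of user 1 has index $j=\lambda J$. Consider the contribution of data block $i$ and confirmation block $i$ together to $\log[P^\circ_{\hat w(\mathbf y)}(\mathbf y)/P(\mathbf y)]$.
\begin{itemize}
\item For $i<j$ it is $(n'/J)(\Delta(B,V)+O(\delta))$, because $B=X_1$ in data states.
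\item For $i>j$ it is $(n'/J)(\Delta(A,V)+O(\delta))$.
\item For $i=j$ it is at least $-(n'/J)\log\Gamma$.
\end{itemize}
The implied constants depend only on the channel and the design. Thus
\[
P(\mathbf y)\le P^\circ_{\hat w(\mathbf y)}(\mathbf y)\,2^{-n'[\lambda\Delta(B,V)+(1-\lambda)\Delta(A,V)-O(\delta+1/J)]}.
\]
The pieces before the $j$th are correct, so $\hat w(\mathbf y)$ takes at most $2^{n'r(1-\lambda+1/J)}$ values. Each $P^\circ_{\hat w}$ has total mass one. Summing over these $\mathbf y$ gives a probability of at most
\[
2^{-n'[\lambda\Delta(B,V)+(1-\lambda)(\Delta(A,V)-r)-O(\delta+1/J)]}\le2^{-n'[\Phi(r,0)-O(\delta+1/J)]}.
\]

If only $W_2$ is wrong, then $\hat w$ takes a single value, and the same argument gives the bound $2^{-n'[\Delta(X_1,Z)-O(\delta)]}$. Sum over the $J+2$ cases and apply Lemma~\ref{lem:rep}. Letting $\delta\to0$ and $J\to\infty$ gives the exponent $(1-\gamma)\Phi(r,0)$.
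\end{proof}

\section{Conclusion}
For channels with positive transition probabilities, the reliability function has a single-letter formula when one rate is zero and when the channel law factorizes. For other channels at positive rates our bounds can differ, and the lower bound can be far from the truth. Closing the gap for all channels would require determining the optimal rate--distance function of binary codes.

\appendix

\section{The Third Bound in Theorem~\ref{thm:up}}\label{app:third}
We combine the stopping rule of \cite{BNRT} with the log-odds drift used in \cite{NJW}. Consider codes achieving $(E,R_1,R_2)$ with $E>0$, and fix $\delta\in(0,1/2)$. Let $\pi_t$ be the posterior law of $W$ given $Y^t$. Let $\tau$ be the minimum of $T$ and the first time at which $\max_w\pi_t(w)\ge1-\delta$. Put
\[
\Lambda_t=\log\frac{\pi_t(W)}{1-\pi_t(W)} .
\]
Given $(W,Y^{t-1})$, the mean of $\Lambda_t-\Lambda_{t-1}$ is the divergence from a row of $Q$ to a mixture of rows, so it is at most $D_{ub}$. Also $\Lambda_\tau\le\log(\Gamma/\delta)$. Optional stopping gives
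\[
\EE\Lambda_T\le\log(\Gamma/\delta)+D_{ub}\,\EE(T-\tau).
\]
On the other hand, $\EE[1-\pi_T(W)]=\EE[1-\sum_w\pi_T(w)^2]\le2P_e$. Jensen's and Fano's inequalities, with $\log M_1M_2=O(n)$, give
\[
\EE\Lambda_T\ge-H(W|Y^T)-\log(2P_e)\ge nE-o(n).
\]

It remains to bound $\EE\tau$ from below. Stopping at $\tau$ and choosing the most likely pair has error probability at most $\delta'=\delta+P_e$. Regard this stopped code as one use of a memoryless MAC from the messages to the decision. By Fano's inequality and the MAC coding theorem, a random outer code with uniform symbols carries any rates below $b_i=(1-\delta')\log M_i-1$ per use. By the law of large numbers, $k$ such uses take at most $k(\EE\tau+1)$ channel uses, with probability tending to one.

Hence $(b_1,b_2)/(\EE\tau+1)\in\CC$, and so $\EE\tau\ge(1-\delta-o(1))\,n\rho(R)$. Combine the three estimates and let $\delta\to0$. \qed

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}
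Implied constants do not depend on $m$ or $n$. We take $m$ large enough that $1\le\kappa m^2\le m^3$. Every nonzero penalty then lies in $[1,2m^3]$. From the definition of the channel, $\log|\CY|\le m^2+1$, and for all input pairs $x,x'$,
\begin{equation}\label{eq:llr}
\log\frac{Q(y|x)}{Q(y|x')}\le m^2\,p(x')\,\mathbf 1\{y\ne*\}+2m^2 .
\end{equation}

\subsection{Achievability}
Fix $\delta<\delta_\kappa$, and choose $\beta$ with $\delta/\kappa<\beta<\alpha(\delta)$. At zero penalty, the channel from $d_1+d_2$ to $Y$ is additive with erasures, and its capacity is at least $m^2-3$. Random $\mathbb F_2$-linear codes therefore have vanishing error probability at rate $\nu=m^2-4$. A phase that carries $k$ bits will last $k/\nu$ uses and employ such a code. Input components not mentioned are zero.

Write $W_i=(V_i,V_i')$, where $V_1$ and $V_2$ have $\beta mn$ bits each. Hats denote the receiver's decisions, which both users know.
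\begin{enumerate}
\item User 1 sends $V_1'$.
\item The users send $V_1$ and $V_2$ with the same linear code, and the receiver decodes $S=V_1+V_2$, as in \cite{KM}.
\item User 2 sends $V_2'$, which takes $n_3=(1-O(1/m))n$ uses. Meanwhile the components $h_1$ spell out the word $\mathsf c(V_1)$, and the components $h_2$ spell out $\mathsf c(\hat S+V_2)$. Here $\mathsf c$ is a binary code of length $mn_3$, size $2^{\beta mn}$ and minimum distance at least $(\delta-o(1))mn_3$. User 1 sets $f_1=1$ if $\hat V_1'\ne V_1'$.
\item User 1 sends $V_1$. User 2 sets $f_2=1$ if $\hat V_2'\ne V_2'$. The receiver then puts $\hat V_2=\hat S+\hat V_1$.
\item For the last $n/\nu$ uses, user $i$ sets $f_i=1$ if $\hat W_i\ne W_i$.
\end{enumerate}
The first four phases carry $(m^2-5)n$ bits, so the total length is $n$. Since $\beta<\alpha(\delta)$, for large $m$ the code $\mathsf c$ exists for infinitely many $n$.

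The receiver accepts if at most a fraction $2\eta$ of the outputs is erased in each of phases 3, 4 and 5. As long as all decisions are correct, all penalties vanish. So the rejection probability tends to zero.

Let $\Pi$ be the total penalty at unerased times. If a wrong pair is accepted, one of the following cases holds.
\begin{itemize}
\item $\hat V_1'\ne V_1'$. Phase 3 gives $\Pi\ge(1-2\eta)mn_3$.
\item $\hat S\ne S$. The two words in phase 3 differ, so $\Pi\ge(\delta-2\eta-o(1))mn_3$.
\item $\hat V_2'\ne V_2'$. Phase 4 gives $\Pi\ge(1-2\eta)\kappa m^2\cdot\beta mn/\nu$.
\item $\hat S=S$ and $\hat V_1\ne V_1$. Both messages are wrong, so phase 5 gives $\Pi\ge(1-2\eta)m^3n/\nu$.
\end{itemize}
In every case $\Pi\ge(\delta-O(1/m))mn$. Each channel use multiplies $2^{m^2\Pi}$ by a factor of conditional mean at most $2$, so $\EE\,2^{m^2\Pi}\le2^n$. Markov's inequality and Lemma~\ref{lem:rep} give $E(R^{(m)})\ge(\delta-O(1/m))m^3$.

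\subsection{Converse}
Fix $\delta>\delta'>\delta_\kappa$, and suppose that $E(R^{(m)})>\delta m^3$ for some large $m$. Lemma~\ref{lem:hor} with $\varepsilon=m^{-3}$ gives, for large $n$, a $\delta m^3n$-reliable event $\CG$ of probability at least $\varepsilon/3$.

Let $p_t(w)$ be the penalty of the inputs that $w$ produces from $y^{t-1}$. Call $t$ \emph{irregular for $w$} if $y_t\ne*$ and $p_t(w)>0$. The true pair has at most $N2^{-m^2}$ irregular times in expectation. Remove from $\CG$ the outcomes with more than $N/m^4$ of them. For large $m$, Markov's inequality shows that $\PP(\CG)\ge\varepsilon/6$ still holds. By \eqref{eq:llr}, whenever $(w,y^N)\in\CG$ and $v\ne w$,
\begin{equation}\label{eq:pen}
\sum_{t\le N:\ y_t\ne*}p_t(v)\ge\delta mn-2N .
\end{equation}

Put $\beta=\delta'/\kappa$ and $s=N-\lceil\beta n/m\rceil$. Let $S(y^s)$ be the set of pairs $w$ such that $(w,y^N)\in\CG$ for some continuation $y^N$ of $y^s$. Then
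\[
\frac\varepsilon6\le\frac{|\CY|^s\max_{y^s}|S(y^s)|}{M_1M_2}.
\]
We have $\log M_1M_2\ge(m^2-5)n-o(n)$ and $s\log|\CY|\le(m^2-\beta m+O(1))n$. So we may fix $y^s$ with
\[
\log|S(y^s)|\ge(\beta m-O(1))n .
\]

Take distinct $w,w'\in S(y^s)$, and a continuation with $(w,y^N)\in\CG$. Discard the times that are irregular for $w$, and the times $t\le s$ that are irregular for $w'$. They contribute at most $(2N/m^4)\cdot2m^3=O(n)$ to any sum \eqref{eq:pen}. At every remaining unerased time, $w$ has $f_1=f_2=0$ and $h_1=h_2$. The same holds for $w'$ if $t\le s$.

Suppose first that $w_1=w_1'$, and take $v=w'$ in \eqref{eq:pen}. The remaining times $t\le s$ contribute nothing. At the remaining times $t>s$ we have $f_1=0$, so each contributes at most $m+\kappa m^2$. The sum is then at most $\delta'mn+O(n)$. For large $m$ this contradicts \eqref{eq:pen}. Hence $w_1\ne w_1'$.

Now take $v=(w_1',w_2)$. At the remaining times $t>s$ we have $f_2=0$, so each contributes at most $2m$, for a total of $O(n)$. At the remaining times $t\le s$ both flags vanish, and $p_t(v)$ is the Hamming distance between the components $h_1$ produced by $w_1'$ and by $w_1$.

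By \eqref{eq:pen}, the words of length $ms$ formed by the components $h_1$ of $w_1$ and of $w_1'$ along $y^s$ are therefore at distance at least $(\delta m-O(1))n$. For large $m$ this is at least $\delta'ms$. We have found a binary code of length $ms$, relative distance at least $\delta'$ and size $|S(y^s)|$. Letting $n\to\infty$ gives $\alpha(\delta')\ge\beta-O(1/m)$.

If this happened for arbitrarily large $m$, we would have $\kappa\alpha(\delta')\ge\delta'$, contrary to $\delta'>\delta_\kappa$. Hence $\limsup_m E(R^{(m)})/m^3\le\delta_\kappa$.

\subsection{The value of $L$}
Let $x$ and $x'$ differ in the input of one user only. If $p(x)=0$, then $p(x')=O(m^2)$. If $p(x)>0$, the output under $x$ is unerased with probability at most $2^{-m^2}$. In both cases \eqref{eq:llr} gives $D(Q(\cdot|x)\|Q(\cdot|x'))=O(m^4)$. Thus $D_1,D_2=O(m^4)$.

Consider an admissible choice in \eqref{eq:L}, with a design that has $I\ge r$ and whose data states have probability $\theta$. Then
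\[
m^2-5\le\gamma(c_1+c_2)+(1-\gamma)r\le\big(\gamma+(1-\gamma)\theta\big)(m^2+1),
\]
so $(1-\gamma)(1-\theta)\le6/m^2$. It follows that
\[
(1-\gamma)\Phi(r,0)\le(1-\gamma)\Delta(B,X_2)\le(1-\gamma)(1-\theta)D_1=O(m^2).
\]
The same argument applies to $L_2$. \qed

\end{document}
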